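\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}
\title{The DIF and DEF classes of real Campedelli surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify real Campedelli surfaces both up to real deformation and up to equivariant diffeomorphism. There are $1324$ deformation classes and $887$ diffeomorphism classes. Each of the latter consists of one, two, four, or eight of the former.
\end{abstract}
\maketitle

\section*{Introduction}

A \emph{real surface} is a compact complex surface with an anti-holomorphic involution, its \emph{real structure}. Two real surfaces are in the same \emph{Def class} if they are joined by a chain of smooth real families over discs. They are in the same \emph{Dif class} if some diffeomorphism conjugates their real structures. The first relation implies the second. A real surface is \emph{quasi-simple} if, within its complex deformation class, its Dif class contains only one Def class.

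Quasi-simplicity is known, for instance, for rational surfaces (A.~Degtyarev and V.~Kharlamov \cite{DK}), $K3$-surfaces (V.~Nikulin \cite{Ni}), and Enriques surfaces (Degtyarev, I.~Itenberg and Kharlamov \cite{DIK}). The first counterexamples were found by Kharlamov and Vik.~Kulikov \cite{KK} among \emph{Campedelli surfaces}, that is, minimal surfaces of general type with $p_g=q=0$, $K^2=2$ and $\pi_1=(\Z/2)^3$. Following M.~Manetti \cite{Ma}, they changed the Def class without changing the Dif class by passing through a surface with two complex conjugate singular points of type $\frac14(1,1)$. We call this operation a \emph{$T$-move}. They obtained eight Def classes in one Dif class and showed that the total number of Def classes exceeds a hundred.

Here we solve the real DIF=DEF problem for Campedelli surfaces completely. We prove that \emph{two real Campedelli surfaces have diffeomorphic real structures if and only if they are related by real deformations and $T$-moves} (Theorem \ref{main}). This gives a combinatorial description of both equivalence relations. We deduce that \emph{there are exactly $1324$ Def classes and $887$ Dif classes, and that $604$, $224$, $50$ and $9$ of the Dif classes consist of one, two, four and eight Def classes, respectively} (Theorem \ref{count}). In particular, the number eight of \cite{KK} is the largest possible, and quasi-simplicity fails for exactly $720$ Def classes. It fails even for two real structures on the same complex surface.

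The main task is to prove that real structures are \emph{not} diffeomorphic. A Campedelli surface is determined by seven linear forms in three variables. We recover the signs of $28$ of their $35$ determinants from the action of the real structure on the homology of the universal covering. The lattices that we use include those of double planes branched in six lines, whose monodromy was studied by K.~Matsumoto, T.~Sasaki and M.~Yoshida \cite{MSY}. What makes the argument work is the way these lattices are glued together.

Section 1 recalls the equations of real Campedelli surfaces. Section 2 describes deformations and $T$-moves, building on \cite{KK}. In Section 3 we study the homology of the universal covering and its isometries. The classification is proved in Section 4, and the classes are counted in Section 5. Section 6 contains two remarks. Statements of \cite{KK} are numbered as in the arXiv version.

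\section{Real Campedelli surfaces}

\subsection{Equations}
Put $G=(\Z/2)^3$ and $P=G\setminus\{0\}$, and number the elements of $P$ by $1,\dots,7$ using binary expansions. The sum of the elements of $S\subset P$ is denoted by $\Sigma S$. The triples with zero sum,
$$123,\quad145,\quad167,\quad246,\quad257,\quad347,\quad356,$$
are called \emph{blocks}. For a block $m$, let $\chi_m:G\to\Z/2$ be the linear form with kernel $m\cup\{0\}$. Elements of the group $\Gamma=\operatorname{Aut}G$, of order $168$, are called \emph{renumberings}.

Let $l=(l_i)_{i\in P}$ be a tuple of linear forms on $\mathbb C^3$, let $L_i\subset\PP^2$ be the line $l_i=0$, and put $[ijk]=\det(l_i,l_j,l_k)$. We call $l$ \emph{admissible} if $[m]\ne0$ for all blocks $m$ and no four lines are concurrent, and \emph{generic} if all $35$ determinants are nonzero. Put
$$Y(l)=\{w\in\PP^6 \mid \text{for some } z,\ w_i^2=l_i(z)\text{ for all }i\in P\}.$$
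The group $E\simeq(\Z/2)^6$ of subsets of $P$ modulo complementation acts on $Y(l)$ by sign changes. Let $\pi$ be the kernel of $\Sigma:E\to G$. Its nonzero elements are the blocks, and $\Gamma=\operatorname{Aut}\pi$. Let $X(l)$ be the minimal resolution of $Y(l)/\pi$.

We use the following facts; see \cite{Mi}, \cite{Ku} and \cite[Sections 1, 2.2 and Lemma 3.5]{KK}. The Campedelli surfaces are exactly the surfaces $X(l)$ with $l$ admissible, and they form one complex deformation class. The canonical model is $Y(l)/\pi$. Its universal covering is $Y(l)$, and its singularities are nodes, one over each triple point of the lines. The $G$-covering $Y(l)/\pi\to\PP^2$ is the bicanonical map. Hence every holomorphic or anti-holomorphic isomorphism descends to $\PP^2$ and permutes the labels of the lines by a renumbering. Likewise, every real deformation locally comes from a real family of line arrangements.

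\subsection{Real structures}
Let $\tau\in\Gamma$ be the identity or the involution $(45)(67)$. A tuple is \emph{real} if $l_{\tau i}=\bar l_i$ for all $i$. As in \cite{KK}, it is \emph{purely real} if $\tau=1$ and \emph{mixed} otherwise. The formula $c(w)_i=\bar w_{\tau i}$ defines real structures on $Y(l)$ and $X(l)$.

\begin{lem}\label{iso}
Every real Campedelli surface is isomorphic to $(X(l),c)$ for some real tuple $l$. Two real tuples give isomorphic real surfaces if and only if they have the same $\tau$ and are related by a real change of coordinates, a renumbering commuting with $\tau$, and a rescaling $l_i\mapsto t_il_i$ such that
$$t_{\tau i}=\bar t_i,\qquad \Sigma\{i\mid \tau i=i,\ t_i<0\}\in(1+\tau)G.$$
\end{lem}

\begin{proof}
All real structures on $\PP^2$ are equivalent, and all involutions in $\Gamma$ are conjugate. So we may assume that $l$ is real and that the real structure is $gc$ with $g\in G$. This map is an involution if and only if $\tau g=g$. Conjugation by $G$ changes $g$ by an arbitrary element of $(1+\tau)G$. Finally, the isomorphism $w_i\mapsto\sqrt{t_i}\,w_i$ that accompanies a rescaling changes $g$ by the indicated sum.
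\end{proof}

\section{Deformations and $T$-moves}

\subsection{Chambers}
Fix $\tau$. A \emph{chamber} is a connected component of the set of generic real tuples. The chambers are separated by the \emph{walls} $[T]=0$, where $T$ is a triple with $\tau T=T$. The other determinants vanish in real codimension two. The next statement is essentially contained in \cite[Section 3]{KK}.

\begin{prop}\label{def}
The Def classes correspond bijectively to the chambers, taken up to the operations of Lemma \ref{iso}.
\end{prop}

\begin{proof}
Let $l$ be real and admissible. The determinants vanishing at $l$ have independent differentials. Indeed, given a nonempty set of triple points, some $L_i$ contains exactly one or two of them, since otherwise we would have a Fano configuration over $\mathbb C$. Varying $l_i$ excludes a relation involving exactly this set.

Near a real node, the real part of the smoothed surface has Euler characteristic $0$ on one side of the corresponding wall and $2$ on the other. For the resolved node it is $0$. The generic real tuples near $l$ that lie on the first side of every wall through $l$ form a nonempty connected set, so they lie in one chamber $C(l)$. By simultaneous resolution \cite[Lemma 3.1]{KK}, $(X(l),c)$ is deformation equivalent to the surfaces of $C(l)$. Conversely, local Euler characteristics are constant in a real deformation of $X(l)$. Hence the tuple can leave a wall only to the first side, and $C(l)$ is locally constant along the deformation.
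\end{proof}

\subsection{$T$-moves}
Let $l$ be a general point of the wall $[m]=0$, where $m$ is a block, and let $z_0$ be the triple point. Over $z_0$ the surface $Y(l)/\pi$ has two singular points of type $\frac14(1,1)$. They are distinguished by the $\pi$-invariant monomial $\prod_{i\notin m}w_i$. So $c$ interchanges them if and only if
$$\varepsilon_m=\sgn\prod_{i\notin m}l_i(z_0)$$
equals $-1$. A \emph{$T$-move} is a crossing of the wall at a point with $\varepsilon_m=-1$.

A $T$-move preserves the Dif class \cite[Theorem 3.7]{KK}. Indeed, the two surfaces are equivariantly identified outside two conjugate Milnor fibers. A half-turn of the smoothing parameter extends this identification over one fiber, and conjugation then extends it over the other.

\subsection{Purely real tuples}\label{cubes}
In this paper a \emph{chirotope} is an alternating map $\sigma:P^3\to\{0,\pm1\}$ which is nonzero on all triples other than blocks and has the following property: for all distinct $i,a,b,u,v$, both signs occur among
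\begin{equation}\label{GP}
\sigma(iab)\sigma(iuv),\qquad-\sigma(iau)\sigma(ibv),\qquad\sigma(iav)\sigma(ibu).
\end{equation}
Such a map defines an oriented matroid \cite[Theorem 3.6.2]{OM}. We use the following known theorem: \emph{every oriented matroid of rank three on at most eight elements is realizable, and its realization space is contractible} (\cite{GP}, \cite[Chapter 8]{OM}). Thus $\sigma=\sgn[\,\cdot\,]$ for some purely real $l$, and the chambers correspond to the chirotopes that vanish on no block.

Call a block $m$ \emph{movable} for $\sigma$ if, for all $u,v\notin m$, the product $\sigma(iju)\sigma(ijv)$ does not depend on the pair $\{i,j\}\subset m$. In this case put $\varepsilon_m=\prod_{u\notin m}\sigma(iju)$, which agrees with the definition above. Call $m$ \emph{free} if it is movable and $\varepsilon_m=-1$. These notions do not involve the values of $\sigma$ on blocks.

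\begin{lem}\label{mov}
\begin{itemize}
\item[(i)] A block $m$ is movable if $\sigma(m)=0$, and also if some chirotope agrees with $\sigma$ off the blocks and differs from it on $m$.
\item[(ii)] Changing $\sigma$ arbitrarily on movable blocks gives a chirotope.
\item[(iii)] Three blocks with a common element cannot all be free.
\end{itemize}
\end{lem}

\begin{proof}
For distinct $u,v\notin m$, write $m=iab$ with $i=u+v$. There are three conditions (\ref{GP}) on $\{i,a,b,u,v\}$ that involve $m$; their repeated indices are $i$, $a$ and $b$. In each of them, the two terms not containing $m$ contain no block. Movability says that these two terms have opposite signs, and this holds for the index $i$ as soon as it holds for $a$ and $b$. The conditions with repeated index $a$ or $b$ contain no block except $m$. This proves (i) and (ii).

Let $123$, $145$, $167$ be movable. Then $t_{23}=\sigma(12u)\sigma(13u)$ does not depend on $u$. Define $t_{45}$ and $t_{67}$ similarly. The three signs $\varepsilon_m$ are $t_{45}t_{67}$, $t_{23}t_{67}$ and $t_{23}t_{45}$, and their product is $1$.
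\end{proof}

If $\sigma$ has $d$ free blocks, the $3^d$ chirotopes obtained by varying it on them are the faces of a $d$-dimensional \emph{cube}. Thus a \emph{face} is a chirotope such that $\varepsilon_m=-1$ for all $m$ in the set $J$ of blocks on which it vanishes. Its dimension is $|J|$. By (iii), $|J|\le4$, and if $|J|=4$ then $J$ consists of the blocks missing one element.

Reversing the signs of $l_i$ for $i\in Z$ multiplies $\varepsilon_m$ by $(-1)^{\chi_m(\Sigma Z)}$. From now on, faces and cubes are taken modulo the reversals with $\Sigma Z=0$. This does not identify two faces of one cube, because a nontrivial reversal changes $\sigma$ on some non-block. Proposition \ref{def} now gives the following.

\begin{prop}\label{pure}
The purely real Def classes are the $\Gamma$-orbits of vertices. The $T$-moves correspond to the edges of the cubes.\qed
\end{prop}

\subsection{Mixed tuples}\label{mix}
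For a generic mixed tuple, take affine coordinates with $l_1=1$, $l_2=x$, $l_3=y$. The points $p=L_4\cap L_5$ and $p'=L_6\cap L_7$ are real. Following \cite{KK}, we say that $l$ has type $I$, $II$ or $III$ if they lie in the same, adjacent or opposite quadrants. In types $I$ and $III$ we add the sign of $xy$ at these points as a subscript.

Let $o,o'$ be the signs of the imaginary parts of the slopes of $L_4,L_6$. Put
\begin{align*}
s_2&=\sgn([245][267])=-oo'\sgn(x(p)x(p')),\\
s_3&=\sgn([345][376])=oo'\sgn(y(p)y(p')).
\end{align*}
In type $II$ we have $s_2=s_3$. We write $II'$ if this sign is positive and $II''$ otherwise.

\begin{prop}\label{mixed}
There are six mixed Def classes: $I_\pm$, $III_\pm$, $II'$ and $II''$. The classes $I_-$ and $III_-$ are related by a $T$-move.
\end{prop}

\begin{proof}
In our coordinates, the generic tuples with given quadrants and given $o,o'$ form a connected set. The operations of Lemma \ref{iso} act on these data as follows. Rescalings give $(x,y)\mapsto\pm(x,y)$. The renumbering $(46)(57)$ interchanges $(p,o)$ and $(p',o')$. The renumberings $(23)(67)$ and $(23)(45)$ reflect the quadrants in the line $x=y$ and reverse $o$ and $o'$, respectively. These three renumberings generate the centralizer of $\tau$.

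All six types are therefore invariant. We can always achieve $o=o'=1$ and $x(p)>0$, and in type $II$ also $y(p)>0$. The type then determines the data. The $T$-move takes $p$ across $L_1$, from one quadrant with $xy<0$ to the other, as in \cite[Section 4.3]{KK}.
\end{proof}

This corrects \cite[Theorem 3.9]{KK}, which lists five classes. The classes $II'$ and $II''$ differ by exchanging the labels of one pair of conjugate lines, and they are not distinguished there.

\section{Homology of the universal covering}

\subsection{Vanishing cycles}
For a generic complex tuple, $Y=Y(l)$ is a smooth intersection of four quadrics. Its canonical class is the hyperplane class $H$. Let $\Lambda=H^\perp\subset H_2(Y;\Z)$, and rescale the intersection form by putting $(x,y)=-4\,x\cdot y$.

The characters of $E$ are the even subsets $S\subset P$. Let $x_S$ be the projection of $x\in\Lambda$ to the $S$-eigenspace of $\Lambda\otimes\mathbb Q$, and put $M_S=\{x_S\mid x\in\Lambda\}$. This eigenspace is the anti-invariant part of the second homology of the nodal double plane branched in the lines $L_i$, $i\in S$. So $M_S$ has rank $8-6-1=1$ if $|S|=4$, rank $22-15-1=6$ if $|S|=6$, and is zero otherwise. The letter $Q$ will always denote a four-element set.

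At a general point of the irreducible hypersurface $[T]=0$, the surface $Y$ acquires eight nodes, which $E$ permutes transitively. We say that their vanishing cycles, transported along any path, have \emph{type} $T$.

\begin{lem}\label{van}
The vanishing cycles generate $\Lambda$. If $\delta$ has type $T$, then $\delta_S=0$ for $S\not\supset T$, and $(\delta_S,\delta_S)=1$ for $S\supset T$. The lattices $M_S$ are integral, and the local monodromy associated with $\delta$ acts on $M_S$ by
\begin{equation}\label{PL}
x\mapsto x-2(x,\delta_S)\delta_S.
\end{equation}
\end{lem}

\begin{proof}
Extend the $l_i$ to forms in general position on $\mathbb C^4$. The same equations then define a smooth threefold $V\subset\PP^6$, an intersection of three quadrics, which covers $\PP^3$. The surface $Y$ is the preimage of a plane. A general pencil containing this plane lifts to a pencil of quadric sections of $V$ with smooth base curve and only nondegenerate critical points. By Lefschetz theory \cite{La}, which allows several critical points in a fiber, its vanishing cycles generate the kernel of $H_2(Y)\to H_2(V)=\Z$. This kernel is $\Lambda$.

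The stabilizer of a node is generated by the sign changes of $w_i$, $i\in T$. These $w_i$ are local coordinates, and each sign change reverses the vanishing sphere. Hence $\delta_S=0$ unless $S\supset T$. If $S\supset T$, then $\delta_S=\frac18\sum\pm\delta^k$, where $\delta^1,\dots,\delta^8$ are the eight disjoint vanishing spheres. This gives $(\delta_S,\delta_S)=1$. The monodromy is $-1$ on the span of the $\delta^k$ and $1$ on its orthogonal complement, which gives (\ref{PL}).

On the resolution of the nodal surface, the coordinates $w_i$, $i\in T$, define a morphism onto a smooth conic. So $H$ minus the sum of the eight exceptional curves is divisible by $2$. Therefore $\sum\delta^k\equiv H\bmod 2$, and $(x_S,\delta_S)=-\frac12\sum\pm x\cdot\delta^k$ is an integer for $x\in\Lambda$.
\end{proof}

\subsection{Reduction modulo two}
The space $\bar M_S=M_S/2M_S$ carries a $\Z/2$-valued pairing and the quadratic form $q(x)=(x,x)\bmod4$. The fundamental group of the space of generic tuples is generated by meridians, so by (\ref{PL}) it acts trivially on $\bar M_S$. Thus \emph{the spaces $\bar M_S$ of all generic tuples are canonically identified}. Moreover, all vanishing cycles of type $T$ have the same image $e_T=(e_{T,S})_S$ in $\bigoplus\bar M_S$. The $35$ vectors $e_T$ span the image $W$ of $\Lambda$.

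\begin{lem}\label{gram}
For triples $T,R\subset S$, we have $(e_{T,S},e_{R,S})=1$ if and only if $|T\cap R|\ge2$. The pairing on $\bar M_S$ is nondegenerate.
\end{lem}

\begin{proof}
If $|T\cap R|\le1$, the two triple points can occur simultaneously, and they give disjoint vanishing spheres. Let $|T\cap R|=2$. For $S=T\cup R$ the pairing is $1$, since $M_S$ has rank one. For the three six-element sets containing $T\cup R$ the pairings are equal, because all permutations of $P$ act on the family $Y(l)$. The sum of these four pairings is $-4\,\delta\cdot\delta'\equiv0$, where $\delta,\delta'$ have types $T,R$. So all four equal $1$.

For $|S|=6$ we have obtained the Gram matrix of the triangles of the complete graph on $S$, paired by the number of common edges modulo $2$. The triangles span the cycle space, of dimension $10$. Its radical consists of the cuts into two even parts and has dimension $4$. So the matrix has rank $6=\dim\bar M_S$.
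\end{proof}

Regard a set $D$ of triples as a $2$-cochain modulo $2$ on the simplex with vertex set $P$. If $x=\sum_{T\in D}e_T$, then the coordinates $x_Q\in\bar M_Q=\Z/2$ form the coboundary of $D$. By Lemma \ref{gram},
\begin{equation}\label{coord}
(x_S,e_{R,S})=\sum_{R\subset Q\subset S}x_Q .
\end{equation}
Hence the $x_Q$ determine $x$. This identifies $W$ with the space of $3$-cocycles, of dimension $20$.

Let $\kappa_S\in\bar M_S$ be the characteristic vector, that is, $(\kappa_S,e_{R,S})=1$ for all $R\subset S$. If $|S|=6$, then $\kappa_S=e_{T,S}+e_{S\setminus T,S}$ for any $T\subset S$. By (\ref{coord}), the $S$-component of $\sum_{T\ni i}e_T$ is $\kappa_S$ if $i\in S$, and $0$ otherwise.

A diffeomorphism of Campedelli surfaces respects only the action of $\pi$, so we now group the characters by their restrictions to $\pi$. The restriction of $S$ determines, and is determined by, $j=\Sigma S\in G$. Put $\Lambda_j=\bigoplus_{\Sigma S=j}M_S$ and $\bar\Lambda_j=\Lambda_j/2\Lambda_j$. Explicitly,
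$$\Lambda_0=\bigoplus_mM_{P\setminus m},\qquad
\Lambda_j=M_{P\setminus j}\oplus\bigoplus_{m\not\ni j}M_{m\cup j}\quad(j\ne0).$$
\emph{The projection $\Lambda\to\Lambda_j$ is onto.} Indeed, if $T$ is not a block, the eight even sets containing $T$ have distinct sums. So a cycle $\delta$ of type $T$ projects to a single $\delta_S$, and in particular the image contains all summands $M_Q$ of $\Lambda_j$. If $T=m$ is a block, then $\delta$ projects to $\delta_{P\setminus j}+\delta_{m\cup j}$ when $\chi_m(j)=1$, and to $0$ otherwise. So the image contains $\delta_{P\setminus j}$ as well.

We write $x_j$ for the component of $x\in W$ in $\bar\Lambda_j$, and $\kappa_j$ for the characteristic vector of $\bar\Lambda_j$. For $\varphi\in G^*$, let $\kappa^\varphi$ have components $\varphi(j)\kappa_j$. It lies in $W$, since
\begin{equation}\label{kappa}
\kappa^{\chi_m}=\sum_{i\in m}\sum_{T\ni i}e_T .
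\end{equation}
Let $j\ne0$. The five vectors $\kappa_j$ and $e_{m,j}$, $m\not\ni j$, are pairwise orthogonal and have $q=2$. They are also linearly independent. Indeed, by their $Q$-coordinates the only possible relation is the sum of all five. For $j=1$ this sum pairs nontrivially with $e_{234,1}$, and the other $j$ follow by symmetry.

Define linear forms on $W$ by $f_m(x)=(x_j,e_{m,j})$, where $j\in P\setminus m$. By Lemma \ref{gram}, $f_m(e_T)=1$ if and only if $|T\cap m|=2$. So $f_m$ does not depend on $j$. Evaluating on the $e_T$, we also get
\begin{equation}\label{ident}
\sum_mf_m(x)=(x_j,\kappa_j),\qquad\sum_mf_m(x)\chi_m=\sum_mx_{P\setminus m}\,\chi_m .
\end{equation}
For the second identity, note that a non-block $T$ is a basis of $G$. The three blocks meeting it twice give the dual basis, and the block disjoint from it gives the sum of the dual basis.

\begin{lem}\label{U}
The seven forms $f_m$ are linearly independent. The subspace
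$$U=\{x\in W\mid x_0=0,\ f_m(x)=0\text{ for all }m\}$$
is spanned by the vectors $e_m$ and $\kappa^\varphi$.
\end{lem}

\begin{proof}
The vectors $(f_m(e_T))_m$ include the indicators of all triples of blocks without a common element, and these span $(\Z/2)^7$. This proves the first claim.

The $e_m$ and $\kappa^\varphi$ span a subspace of $U$ of dimension $10$. It remains to show that $x\mapsto(x_0,(f_m(x))_m)$ has rank at least $10$. The first component has rank $7$. The vector $x=e_{456}+e_{457}$ has $x_0=0$ and $f_m(x)=\chi_m(1)$. Its renumberings give three more dimensions.
\end{proof}

\subsection{Equivariant isometries}

\begin{prop}\label{rigid}
Let $\gamma$ be the automorphism of $\bigoplus\bar\Lambda_j$ induced by a $\pi$-equivariant isometry $\Lambda(l)\to\Lambda(l')$. Then there are a set $I$ of blocks and a form $\psi\in G^*$ such that
\begin{equation}\label{gamma}
\gamma x=x+\sum_{m\in I}(x,e_{m,j})\,e_{m,j}+\psi(j)(x,\kappa_j)\,\kappa_j\qquad\text{for }x\in\bar\Lambda_j.
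\end{equation}
\end{prop}

\begin{proof}
The map $\gamma$ preserves $W$, each $\bar\Lambda_j$ with its form $q$, and each $\kappa_j$.

\emph{Step 1: $\gamma e_m=e_m$.} We may take $m=123$. Consider the $\gamma$-invariant space of those $x\in W$ for which $x_0=x_1=x_2=x_3=0$. Write $\{a,b,u,v\}=\{4,5,6,7\}$ in any order, and let $i,i'\in m$. Only the coordinates $x_{123a}$ and $x_{iabu}$ can be nonzero. The cocycle conditions on $123ab$ and $ii'abu$ give $x_{123a}=x_{123b}$ and $x_{iabu}=x_{i'abu}$. Formula (\ref{coord}) with $S=P\setminus1$ and $R=2ab$ gives $x_{2abu}=x_{2abv}$. So the space has dimension at most two, and its nonzero elements are $e_m$, $\kappa^{\chi_m}$ and their sum. The values of $q$ on their components in $\bar\Lambda_4$ are $2$, $2$ and $0$. Since $\gamma$ fixes $\kappa^{\chi_m}$, it fixes $e_m$.

\emph{Step 2: $N=\gamma-1$ maps $W$ to $U$.} By Step 1, $\gamma$ preserves every $f_m$. The lattice $\Lambda_0$ is the standard Euclidean lattice $\Z^7$, so $\gamma$ permutes the basis of $\bar\Lambda_0$. Each basis vector is the $0$-component of some $e_T$. By the second identity in (\ref{ident}), the permutation is trivial.

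\emph{Step 3.} By Lemma \ref{U}, we can write $Nx=\sum_m\alpha_m(x)e_m+\kappa^{\Psi(x)}$ with $\Psi(x)\in G^*$. For $x,y\in W$, the function $j\mapsto((Nx)_j,y_j)$ is the linear form
$$\beta(x,y)=\sum_mf_m(y)\bigl(\alpha_m(x)\chi_m+\Psi(x)\bigr).$$
It is symmetric in $x,y$, because $\gamma$ is an isometry and the components of $U$ are isotropic. So if all $f_m(x)$ vanish, then $\beta(x,\cdot)=0$, and $Nx=0$ by nondegeneracy. Thus $N$ is determined by its values on vectors $x^n$ dual to the forms $f_n$. Put $\alpha_{mn}=\alpha_m(x^n)$ and $\psi_n=\Psi(x^n)$. Symmetry of $\beta$ gives
\begin{equation}\label{sym}
\psi_m+\psi_n=\alpha_{mn}\chi_m+\alpha_{nm}\chi_n .
\end{equation}
Add these equations for the three pairs in $\{m,n,r\}$, where $\chi_m,\chi_n,\chi_r$ are independent. We get $\alpha_{mn}=\alpha_{mr}$. Hence $\alpha_{mn}$ has the same value $\lambda_m$ for all $n\ne m$.

Invariance of $q$ means that $q((Nx)_j)=2((Nx)_j,x_j)$. For $x=x^n$ this reads
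$$\sum_m\alpha_{mn}\chi_m+\psi_n=\alpha_{nn}\chi_n+\psi_n,$$
that is, $\sum_{m\ne n}\lambda_m\chi_m=0$. So $\lambda_n\chi_n$ does not depend on $n$, and all $\lambda_n$ vanish. By (\ref{sym}), all $\psi_n$ are equal to one form $\psi$. This gives (\ref{gamma}) with $I=\{m\mid\alpha_{mm}=1\}$.
\end{proof}

\section{Diffeomorphisms of real Campedelli surfaces}

\begin{thm}\label{main}
Two real Campedelli surfaces have diffeomorphic real structures if and only if they are related by real deformations and $T$-moves. The purely real Dif classes are the $\Gamma$-orbits of cubes. The mixed Dif classes are $I_+$, $III_+$, $II'$, $II''$ and $I_-\cup III_-$.
\end{thm}

By Section 2, only the ``only if'' part remains to be proved, and we may assume that both tuples are generic.

\subsection{Lifting a diffeomorphism}\label{lift}
An equivariant diffeomorphism $X(l)\to X(l')$ lifts to a diffeomorphism $h:Y(l)\to Y(l')$. It normalizes $\pi$, and $hch^{-1}=gc'$ for some $g\in\pi$. Since $c$ acts on $\pi$ by $\tau$, the two tuples have the same $\tau$. After a renumbering of $l'$ commuting with $\tau$, the map $h$ is $\pi$-equivariant.

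The signature of $Y$ is nonzero, so $h$ preserves orientation. By Seiberg--Witten theory, an orientation-preserving diffeomorphism of minimal surfaces of general type preserves the canonical class up to sign \cite{Wi}, \cite{FM}. Hence $h$ maps $\Lambda(l)$ to $\Lambda(l')$ and induces a map $\gamma$ as in Proposition \ref{rigid}.

We compare this with wall crossing. Identify the fibers on the two sides of a wall by transport along a small complex half-circle. Conjugation takes this half-circle to the opposite one. So the actions of the two real structures on homology differ by the local monodromy (\ref{PL}). Note also that $c$ takes vanishing cycles of type $T$ to vanishing cycles of type $\tau T$, so that $ce_T=e_{\tau T}$.

\subsection{The purely real case}
If $g\ne0$, we reverse the signs of $l'_i$ for $i$ in the block $g$. Thus we may assume that $hch^{-1}=c'$.

As $c$ is trivial on $\bar M_S$, the projector $\frac12(1-c)$ preserves $M_S$. Let $A$ be its reduction modulo $2$, and define $A'$ likewise. These operators are self-adjoint, they preserve every $\bar M_S$, and $A'=\gamma A\gamma^{-1}$. Let $D$ be the set of triples on which the chirotopes of $l$ and $l'$ differ. Join $l$ to $l'$ by a general real path and apply (\ref{PL}) at each wall. This gives
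\begin{equation}\label{cross}
(A'-A)x=\sum_{T\in D}(x,e_{T,S})\,e_{T,S}\qquad\text{for }x\in\bar M_S .
\end{equation}

Put $y=\sum_{T\in D}e_T$. By (\ref{cross}), $y_j=(A'-A)\kappa_j=(\gamma-1)A\kappa_j$. Formula (\ref{gamma}) now shows that $y\in U$. Write
$$y=\sum_{m\in J}e_m+\kappa^\varphi.$$
Comparing coefficients with (\ref{gamma}), we see that $\varphi$ vanishes on $\ker\psi$, and that for every $j\in P\setminus m$,
\begin{equation}\label{J}
m\in J\iff m\in I\ \text{ and }\ (\kappa_j,Ae_{m,j})=1 .
\end{equation}

Choose a block $n\subset\ker\psi$, and let $j\in n$. For $m\not\ni j$, write $e_{m,j}=e'_m+e''_m$, where $e'_m\in\bar M_{P\setminus j}$ and $e''_m\in\bar M_{m\cup j}$. These eight vectors are orthonormal. On $\bar\Lambda_j$, the map $\gamma$ interchanges $e'_m$ and $e''_m$ for $m\in I$, and it is the identity on the orthogonal complement of these pairs. Since $\bar M_{m\cup j}$ has dimension one, $e''_m$ is an eigenvector of both $A$ and $A'$. So for $m\in I$ the vector $e'_m$ is also an eigenvector of $A$. By (\ref{J}), the two $A$-eigenvalues differ exactly when $m\in J$. Consequently,
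\begin{equation}\label{onJ}
(A'-A)x=\sum_{m\in J}(x,e_{m,S})\,e_{m,S}\qquad\text{for }x\in\bar M_S,\ S=P\setminus j,\ j\in n.
\end{equation}

If $\varphi\ne0$, then $\varphi=\chi_n$. In this case reverse the signs of $l'_i$, $i\in n$. This does not change the real Campedelli surface. Under transport along the path $e^{\sqrt{-1}\,t}l'_i$, $i\in n$, it multiplies $c'$ by $n\in\pi$, which acts trivially on $\Lambda_j$ for $j\in n$. So (\ref{onJ}) remains true, and so does (\ref{cross}) with the new $D$. By (\ref{kappa}), $y$ changes by $\kappa^\varphi$. Thus we may assume that $y=\sum_{m\in J}e_m$. In other words, the cochain $d=D+J$ is a cocycle.

We claim that $d$ is constant. Let $S=P\setminus j$ with $j\in n$, and let $i,a,b,u,v\in S$ be distinct. Put $x=e_{iab,S}$ in (\ref{cross}) and (\ref{onJ}), and pair the results with $e_{iuv,S}$. By Lemma \ref{gram},
$$d(iau)+d(iav)+d(ibu)+d(ibv)=0.$$
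Adding the cocycle conditions on $iauv$ and $ibuv$ gives $d(auv)=d(buv)$. So $d$ is constant on the triples of each of the three sets $P\setminus j$. These sets overlap in triples, and together they contain every triple except $n$. The cocycle condition gives the same value on $n$, which proves the claim. Replacing $l'$ by $-l'$ if necessary, we obtain $D=J$.

It remains to show that every $m\in J$ is free. It is movable by Lemma \ref{mov}, so the chamber of $l$ is adjacent to the wall $[m]=0$. Let $z_0$ be the triple point of a tuple on this wall, and put $Z=\{i\notin m\mid l_i(z_0)<0\}$. Then $c$ permutes the eight nodes in the same way as $Z\in E$. Hence a local vanishing cycle satisfies $c\delta=\pm Z\delta$, and
$$c\delta_S=\pm(-1)^{|S\cap Z|}\delta_S,$$
with the first sign independent of $S$. For $j\in P\setminus m$, the symmetric difference of $P\setminus j$ and $m\cup j$ is $P\setminus m$. So $(\kappa_j,Ae_{m,j})\equiv|Z|\bmod 2$. By (\ref{J}), $|Z|$ is odd, that is, $\varepsilon_m=-1$. Thus $l$ and $l'$ define vertices of the same cube.

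\subsection{The mixed case}
By \cite[Lemma 2.13]{KK}, the real part of $X(l)$ has two components, one over each quadrant with $xy>0$. The Euler characteristic of a component is $1-2k$, where $k$ is the number of the points $p,p'$ in its quadrant. The resulting unordered pairs are $(-3,1)$ for $I_+$, $(-1,-1)$ for $III_+$, $(1,1)$ for $I_-$ and $III_-$, and $(-1,1)$ for type $II$. It remains to separate $II'$ from $II''$.

The involution $c$ preserves $\Lambda_1$. For a block $m\not\ni1$, lift $e_{m,1}$ to $x\in\Lambda_1$ and put
$$k_m=(x,cx)\bmod4.$$
This residue does not depend on the lift. It is even, since $(e_{m,1},e_{\tau m,1})=0$. So it does not change when $c$ is multiplied by $g\in\pi$, which acts on $\Lambda_1$ as $\pm1$. As $\gamma$ fixes $e_m$, in the setting of Section \ref{lift} we have $k_m(l)=k_m(l')$.

The walls are $123$, $145$, $167$, $245$, $267$, $345$ and $367$. The local monodromies of the first three are trivial on $\Lambda_1$. By (\ref{PL}), crossing one of the other walls $T$ changes $k_m$ by $2f_m(e_T)$. So $k_{246}$ changes exactly at the walls $245$ and $267$. These are exactly the walls at which $s_2$ changes. Therefore $s_2(l)=s_2(l')$, and $II'$ and $II''$ are different Dif classes. This completes the proof of Theorem \ref{main}.\qed

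\section{The number of classes}

\begin{thm}\label{count}
Real Campedelli surfaces form $1324$ Def classes and $887$ Dif classes. Exactly $604$, $224$, $50$ and $9$ Dif classes consist of one, two, four and eight Def classes, respectively.
\end{thm}

By Theorem \ref{main} and Proposition \ref{pure}, we have to count the cubes and find their stabilizers in $\Gamma$.

\subsection{Counting faces}
We regard the $l_i$ as points of the dual real projective plane. Let $J$ be a set of $d$ blocks, no three with a common element. Let $\mathcal M_J$ be the space of projective classes of labeled configurations whose collinear triples are exactly the blocks in $J$. It is a manifold of dimension $6-d$, and its components are contractible by the theorem quoted in Section \ref{cubes}. Over each component there are eight classes of chirotopes, which we call its \emph{signings}. They form a torsor under $G$.

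For $d\le3$, let $\mu_d$ be the number of components. Forget a point that lies on no block of $J$. It ranges over the regions cut out by the lines joining the other six points. The number of regions is $1+\sum(k-1)$, where $k$ runs over the multiplicities of the intersection points of these lines. Call its general value $r_d$. It drops by one for each \emph{concurrence}, that is, for each partition of the six points into three pairs whose lines meet at a new point.

Let $\mu'_d$ be the number of components of the space of six-point configurations, of dimension $4-d$. Let $\mu''_d$ be the corresponding number for configurations with a marked concurrence, of dimension $3-d$. All these components are contractible manifolds as well. Additivity of the Euler characteristic with compact supports gives $\mu_d=r_d\mu'_d+\mu''_d$. The values are as follows.
$$\begin{array}{c|c|c|c|c|c|c}
d&k\text{ at the six points}&\text{double points}&r_d&\mu'_d&\mu''_d&\mu_d\\\hline
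0&5,5,5,5,5,5&45&70&372&15\cdot80&27240\\
1&4,4,4,5,5,5&30&52&60&6\cdot16&3216\\
2&3,4,4,4,4,5&18&37&12&2\cdot4&452\\
3&3,3,3,4,4,4&9&25&3&1\cdot1&76
\end{array}$$
(The numbers $372$ and $27240$ are known; see for instance \cite{CEZ}.)

For $d=0,1,2$, the number $\mu'_d$ is found by forgetting one more point, which gives $12\cdot31$, $3\cdot20$ and $1\cdot12$. For $d=3$ we have a triangle with a point on each side, and the Menelaus ratio ranges over $\mathbb R\setminus\{0,-1\}$.

The first factor of $\mu''_d$ counts the partitions into pairs none of which lies in a block of $J$. For the second factor, make the three concurrent lines vertical. Choose coordinates on them in which a transversal triple is collinear exactly when its sum is zero. If the pairs are $a\pm x$, $b\pm y$, $u\pm z$ and $t=a+b+u$, then the projective class of the configuration is $(x:y:z:t)$. The degeneracies are $xyz=0$ and $t\pm x\pm y\pm z=0$. For $d=0$, each of the four sign patterns of $(x:y:z)$ gives $20$ regions. They correspond to the $20$ monotone Boolean functions of three variables, all of which are threshold functions. For $d=1$ we work in the plane $t+x+y+z=0$, which the seven lines $x$, $y$, $z$, $x+y$, $y+z$, $x+z$, $x+y+z$ cut into $16$ regions. For $d=2$ we get four arcs of the line $y+z=0$, and for $d=3$ a single point.

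For $d\le3$ the forms $\chi_m$, $m\in J$, are independent. So $2^{3-d}$ signings of each component are faces.

For $d=4$, let $J$ consist of the blocks missing $1$. We may take
$$l_2,l_3=(0,1,\mp1),\quad l_4,l_5=(1,0,\mp1),\quad l_6,l_7=(1,\mp1,0),\quad l_1=(x,y,z).$$
Then $\prod_{m\in J}\varepsilon_m=\sgn\prod(x\pm y\pm z)$ for every signing. A component carries one face if this sign is positive, and none otherwise. The sign is positive when one of $|x|,|y|,|z|$ exceeds the sum of the other two. Since $xyz\ne0$, this gives $12$ components. The stabilizer $S_4$ of $J$ permutes them transitively. So the $4$-cubes form one $\Gamma$-orbit, with stabilizer $\Z/2$.

The numbers $\nu_d$ of $d$-dimensional faces are therefore
\begin{gather*}
\nu_0=8\mu_0=217920,\qquad\nu_1=7\cdot4\mu_1=90048,\qquad\nu_2=21\cdot2\mu_2=18984,\\
\nu_3=28\mu_3=2128,\qquad\nu_4=7\cdot12=84.
\end{gather*}
If $C_d$ is the number of $d$-cubes, then $\nu_i=\sum_d\binom di2^{d-i}C_d$. Hence
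$$(C_0,\dots,C_4)=(98080,\ 36960,\ 8232,\ 1456,\ 84).$$

\subsection{Symmetric faces}\label{symm}
The nontrivial elements of $\Gamma$ have order $2$, $3$, $4$ or $7$. By Smith theory, if such an element preserves a component of $\mathcal M_J$, its fixed set there is nonempty and connected. So the invariant components correspond to the components of the space of projectively symmetric configurations. On the signings of an invariant component, $g\in\Gamma$ acts by an affine map with linear part $g$.

\emph{Order 7.} Here $J$ is empty. The symmetric configurations are the three cyclic labelings of a regular heptagon, each with one invariant signing. An element of order $3$ in the normalizer permutes them cyclically, so no stabilizer has order $21$.

\emph{Order 3.} Let $g=(123)(567)$. Then $J$ is $\emptyset$, $\{123\}$ or $\{167,257,356\}$. The symmetry is a rotation about the point $4$. Place this point at $0\in\mathbb C$, the points $5,6,7$ at $1,\omega,\omega^2$, and the points $1,2,3$ at $z,z\omega,z\omega^2$, where $\omega$ is a primitive cube root of unity. Each invariant component has two invariant signings, and they differ by $4\in G$.

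For $J=\emptyset$, the lines $\mathbb R\omega^k$ cut the $z$-plane into six sectors. In the sector $0<\theta=\arg z<60^\circ$, the remaining collinearities form the four disjoint arcs $|z|^{\pm1}=2\cos(60^\circ\pm\theta)$. This gives $30$ components and $60$ invariant vertices.

For $J=\{123\}$, the point $z$ is at infinity, in a direction which is not a multiple of $30^\circ$. This gives $6$ components and $6$ invariant edges. For the last $J$, the point $z$ lies on the line through $\omega$ and $\omega^2$, and it differs from these points, their midpoint and infinity. This gives $4$ invariant $3$-faces.

These $6+4$ faces are cubes, since the cube containing an invariant face is invariant. Each of them has two fixed vertices. So $g$ preserves $40$ cubes of dimension $0$.

\emph{Order 2.} Let $g=(45)(67)$, and take $l_4,l_5=(\pm1,0,1)$ and $l_6,l_7=(0,\pm1,1)$. The symmetry is $\operatorname{diag}(-1,-1,1)$. Since $245$ and $345$ are not blocks, $l_i=(\cos\theta_i,\sin\theta_i,0)$ for $i=2,3$. Either $l_1$ has the same form, or $l_1=(0,0,1)$. Index the signings by the sum $s\in G$ of the labels of the reversed vectors.

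In the first case $123\in J$, and $g$ acts by $s\mapsto gs$. The invariant signings $s=0,1,2,3$ have $\varepsilon_{123}=1$, so they are not faces.

In the second case $J\supset\{145,167\}$, so $|J|$ is $2$ or $4$. The action is $s\mapsto gs+1$, and the invariant signings are $s=4,5,6,7$. For $s=0$ we have
\begin{equation}\label{eps}
\varepsilon_{145}=-\sgn(\sin\theta_2\sin\theta_3),\qquad\varepsilon_{167}=-\sgn(\cos\theta_2\cos\theta_3).
\end{equation}
The signings $4,5$ reverse only the second sign, and $6,7$ only the first. So a component with $|J|=2$ carries two invariant squares if $\sin2\theta_2\sin2\theta_3<0$, and none otherwise. The angles are taken modulo $180^\circ$ and avoid the multiples of $45^\circ$, so there are $16$ invariant squares. The involution $g$ preserves $84/21=4$ cubes of dimension $4$. Each contains two invariant squares, because $g$ interchanges the two directions other than $145$ and $167$. The other $8$ invariant squares are $2$-cubes.

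In particular, no involution preserves a face of dimension $0$, $1$ or $3$. An involution preserving a square is determined by $J$. So the stabilizer of a square is trivial, $\Z/2$ or $\Z/4$.

\emph{Order 4.} Let $g=(23)(4657)$, whose square is $(45)(67)$. The symmetry is the rotation by $90^\circ$, and $\theta_3=\theta_2+90^\circ$. It sends $l_2$ to $l_3$ and $l_3$ to $-l_2$, so $g$ acts by $s\mapsto gs+2$. The invariant signings are $s=4,5$. By (\ref{eps}), they are faces exactly when $0<\theta_2<90^\circ$. This gives $4$ invariant squares. They are $2$-cubes, since $g$ preserves no $4$-cube.

\subsection{Proof of Theorem \ref{count}}
The group $\Gamma$ has $21$, $28$, $21$ and $8$ cyclic subgroups of order $2$, $3$, $4$ and $7$. The preceding counts give the following table. Its last column is the number of orbits of the stabilizer on the vertices of a cube, that is, the number of Def classes in the Dif class.
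$$\begin{array}{c|c|r|r|c}
\text{dimension}&\text{stabilizer}&\text{cubes}&\Gamma\text{-orbits}&\text{Def classes}\\\hline
0&1&96936&577&1\\
0&\Z/3&1120&20&1\\
0&\Z/7&24&1&1\\
1&1&36792&219&2\\
1&\Z/3&168&3&2\\
2&1&8064&48&4\\
2&\Z/2&84&1&2\\
2&\Z/4&84&2&1\\
3&1&1344&8&8\\
3&\Z/3&112&2&4\\
4&\Z/2&84&1&8
\end{array}$$
So there are $882$ purely real Dif classes. Of these, $600$, $223$, $50$ and $9$ consist of one, two, four and eight Def classes. The total of $1318$ Def classes agrees with Burnside's formula for the vertices, $(217920+56\cdot60+48\cdot3)/168$. The mixed tuples add four Dif classes with one Def class each, and one with two.\qed

\section{Final remarks}

\subsection{Two real structures on one surface}

\begin{prop}
There is a Campedelli surface with two real structures that are diffeomorphic but not deformation equivalent.
\end{prop}

\begin{proof}
Take $g=(45)(67)$ and $J=\{123\}$. By Section \ref{symm}, $g$ preserves $4\cdot5\cdot6=120$ components of $\mathcal M_J$: three labeled points are placed on a circle with four marked points. Each component carries the four edges $s=4,5,6,7$. As $g$ preserves no component of $\mathcal M_\emptyset$, it interchanges the two sides of the wall. So the two ends of the edge $s$ are $\Gamma$-equivalent to the signings $s$ and $gs$ of one generic configuration. They give two diffeomorphic real structures on one complex surface.

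The two ends of an edge can be $\Gamma$-equivalent only in a square with stabilizer $\Z/4$. Indeed, no involution preserves an edge, and elements of odd order preserve the bipartition of the vertices of a cube. These $84$ squares have only $48$ edges with $J=\{123\}$, whereas we have found $480$ edges.
\end{proof}

\subsection{Homeomorphisms}
Smoothness of the equivariant map was used only to show that its lift preserves the canonical class up to sign. Hence two real Campedelli surfaces related by an equivariant homeomorphism that preserves $\pm K$ are equivariantly diffeomorphic. We do not decide here whether the condition on $K$ can be dropped.

\end{document}
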